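\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\heat}{\left(\partial_t-\Delta\right)}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\tR}{\tilde{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Smooth Collapsing for the\\ K\"ahler-Ricci Flow on Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gill proved that on the product of a negative K\"ahler-Einstein manifold and a complex torus, the normalized K\"ahler-Ricci flow collapses smoothly to the K\"ahler-Einstein metric, and that the rescaled fibers become flat. We give a short, self-contained proof. One elementary maximum principle lemma passes exponential decay from the K\"ahler potential to the metric, and then from each derivative of the metric to the next.
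\end{abstract}

\section{Introduction}

Let $X=M\times E$, where $M$ is a compact connected K\"ahler manifold of dimension $m$ with $c_1(M)<0$ and $E$ is a complex torus of dimension $n$. Put $N=m+n$. We identify a K\"ahler metric $g$ with its form $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$, and write $\Ric(\omega)=-\ddbar\log\det g$. The theorem of Aubin and Yau \cite{Au,Yau} provides a unique K\"ahler metric on $M$ with $\Ric(\omega_M)=-\omega_M$. Forms on $M$ or $E$ keep their names when pulled back to $X$, and $E(z)=\{z\}\times E$ is the fiber over $z\in M$.

Given an arbitrary K\"ahler metric $\omega_0$ on $X$, we study the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\partial_t\omega=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0.
\end{equation}
The canonical bundle of $X$ is nef, so there is a smooth solution on $X\times[0,\infty)$ \cite{Ts,TZ}. Our purpose is to reprove the following theorem of Gill \cite{Gi}.

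\begin{theorem}\label{main}
For every $\omega_0$, the solution of \eqref{flow} has the following limits as $t\to\infty$.
\begin{enumerate}[(a)]
\item $\omega(t)\to\omega_M$ in $C^\infty(X,\omega_0)$.
\item There is a closed $(1,1)$-form $\omega_{flat}\in[\omega_0]$, restricting to a flat K\"ahler metric on every fiber, such that $e^t\omega(t)|_{E(z)}\to\omega_{flat}|_{E(z)}$ in $C^\infty(E(z))$ for every $z\in M$.
\end{enumerate}
\end{theorem}

A K\"ahler class on a torus contains only one flat metric, so the limit in (b) does not depend on the choice of $\omega_{flat}$. As in \cite{Gi}, the torus may be replaced by any compact flat K\"ahler manifold; see the end of Section 4.

Theorem \ref{main} is the model case of infinite-time collapsing in Song and Tian's analytic approach to the Minimal Model Program \cite{ST1,ST2}. Song and Weinkove \cite{SW} obtained convergence in weaker norms for $m=n=1$ and conjectured that it is smooth. Fong and Zhang \cite{FZ} treated torus fibrations by adapting the method of Gross, Tosatti and Zhang \cite{GTZ}. Their result was extended in \cite{HT,ToZ}, and an exposition is in \cite[\S5.14]{To}. For general Calabi-Yau fibers, $C^0$ convergence away from the singular fibers is due to Tosatti, Weinkove and Yang \cite{TWY}, and smooth convergence to Hein, Lee and Tosatti \cite{HLT}.

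The existing proofs for torus fibers have three stages. First one bounds the potential, its time derivative and a trace, which makes $\omega$ uniformly equivalent to a collapsing model. Next one bounds the derivatives of $\omega$. Gill does so with Calabi's third order estimate, a curvature estimate, Shi's estimates and two further inductions. The later proofs stretch the fibers on a covering space and use interior regularity, that is, the Evans-Krylov theorem or a local Calabi estimate \cite{ShW}, followed by Schauder theory. Finally, the limits in (a) and (b) are identified by separate arguments.

We prove decay directly, without proving boundedness first. We compare $\omega$ with an explicit product solution $\tom$ by means of the single function
\[
F=\tr_\omega\tom-N+\log\frac{\omega^N}{\tom^N},
\]
which is nonnegative and vanishes only where $\omega=\tom$. The heat operator applied to the potential equals $F$ up to small errors, and applied to $F$ it is at most $C(F+F^2)$. Lemma \ref{transfer} then turns the decay of the potential into decay of $F$. The same lemma gives the decay of all derivatives of the metric, and (a) and (b) are both read off from the resulting estimate \eqref{final}. We need no preliminary bound on the time derivative of the potential, the metric or the curvature, and none of the regularity theorems above. Apart from the existence of $\omega_M$ and of the flow, which the statement presupposes, the proof of Theorem \ref{main} quotes only the $\partial\bar\partial$-lemma and the scalar maximum principle.

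Several ingredients are borrowed. Lemma \ref{potential} is the usual barrier argument, as in \cite{SW,Gi,FZ}. The work closest to our comparison is that of Y.~Zhang \cite{Zh}, who computes the evolution of $\tr_\omega\tom$ for two solutions of the flow and uses the product solution to bound the curvature. The function $F$ is the log-determinant divergence of matrix analysis; its trace and determinant parts are estimated separately in \cite{TWY}. That the flow is a quadratic equation for the inverse metric appears in Ustinovskiy's work on Hermitian curvature flow \cite{Us}. The time weight in Lemma \ref{transfer} is the Bernstein technique used by Shi \cite{Shi} and Simon \cite{Si}, and the idea of deriving regularity from a small potential is in the spirit of Savin \cite{Sa}. Exponential convergence in the collapsing norms is itself known: Jian and Shi \cite{JS} deduce it from the earlier derivative bounds. What we contribute is the proof.

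Section 2 establishes the decay of the potential and of $F$. Section 3 treats the derivatives of the metric, and Section 4 deduces Theorem \ref{main}.

\section{Estimates}

We start by choosing the product solution. Let $\tau_a$ be the translation of $X$ by $a\in E$, and average with respect to the Haar probability measure:
\[
\omega_{flat}=\int_E\tau_a^*\omega_0\,da .
\]
Each $\tau_a$ is homotopic to the identity, so $[\omega_{flat}]=[\omega_0]$. By the $\partial\bar\partial$-lemma, $\omega_0=\omega_{flat}+\ddbar\rho$ for a smooth real function $\rho$. The restriction $\omega_{flat}|_{E(z)}$ is positive and translation invariant, hence flat. An invariant form on $E$ is determined by its cohomology class, and this class does not depend on $z$. Thus all the restrictions equal one flat metric $\omega_E$. We define
\[
\tom=\tom(t)=\omega_M+e^{-t}\omega_E .
\]
Since $\Ric(\tom)=-\omega_M$, we have $\partial_t\tom=-\Ric(\tom)-\tom$.

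The Levi-Civita connection $\tn$ of $\tg$ is the product of those of $g_M$ and $g_E$, so it is independent of $t$. We write $\tn^k$ for the full $k$-th covariant derivative, in both barred and unbarred directions. \emph{Unmarked norms are taken with respect to $\tg(t)$.} The letters $c,C,C',C_k$ denote positive constants independent of the point and of $t$, which may change from line to line. Because $g_E$ is flat,
\begin{equation}\label{curv}
|\tn^k\Rm(\tg)|=|\nabla_{g_M}^k\Rm(g_M)|_{g_M}\le C_k,\qquad k\ge0 .
\end{equation}

The fixed form $\beta=\omega_{flat}-\omega_M-\omega_E$ vanishes on every pair of vectors tangent to a fiber. A product unitary frame for $\tg(0)$ becomes one for $\tg(t)$ when its fiber vectors are multiplied by $e^{t/2}$. Hence $|\beta|\le Ce^{t/2}$, that is,
\begin{equation}\label{beta}
-Ce^{-t/2}\,\tom\le e^{-t}\beta\le Ce^{-t/2}\,\tom .
\end{equation}
Define the potential $\varphi$ by solving, at each point of $X$, the linear ordinary differential equation
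\begin{equation}\label{ma}
\partial_t\varphi=\log\frac{\omega^N}{\tom^N}-\varphi,\qquad\varphi(0)=\rho .
\end{equation}
As $\omega$ and $\tom$ both solve the flow, $\eta=\omega-\tom-\ddbar\varphi$ satisfies $\partial_t\eta=-\eta$ and $\eta(0)=\beta$. Therefore
\begin{equation}\label{decomp}
\omega=\tom+e^{-t}\beta+\ddbar\varphi .
\end{equation}

\begin{lemma}\label{potential}
On $X\times[0,\infty)$ we have $|\varphi|\le Ce^{-t/2}$.
\end{lemma}

\begin{proof}
By \eqref{beta}, there is $T$ such that for $t\ge T$ the form $\hat\omega=\tom+e^{-t}\beta$ is positive and $|\log(\hat\omega^N/\tom^N)|\le Ce^{-t/2}$. Let $Q=e^{t/2}\varphi$ and $T'>T$. If the maximum of $Q$ on $X\times[T,T']$ occurs at a time $t>T$, then $\omega\le\hat\omega$ at that point by \eqref{decomp}, and so
\[
0\le\partial_tQ=e^{t/2}\log\frac{\omega^N}{\tom^N}-\frac Q2\le C-\frac Q2 .
\]
At a minimum with $t>T$ we have instead $\omega\ge\hat\omega$ and $0\ge-C-Q/2$. These bounds do not depend on $T'$, and $Q$ is bounded on $X\times[0,T]$.
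\end{proof}

Let $\Delta=g^{k\bar l}\partial_k\partial_{\bar l}$ be the Laplacian of $g(t)$ on functions. All remaining estimates come from the next lemma.

\begin{lemma}\label{transfer}
Let $f\ge0$ and $v$ be smooth functions on $X\times[0,\infty)$. Suppose that for all large $t$,
\[
|v|\le Ce^{-t/2},\qquad \heat v\le-cf+Ce^{-t/2},\qquad \heat f\le C\left(f^2+f+e^{-t/2}\right).
\]
Then $f\le C'e^{-t/2}$ on $X\times[0,\infty)$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ are fixed. Put $A=(2C+1)/c$ and take a large time $s$. Let $s'$ be the largest number in $[s,s+1]$ such that $(t-s)f\le1$ on $X\times[s,s']$. On this set $(t-s)f^2\le f$, so $Q=(t-s)f+Av$ satisfies
\[
\heat Q\le f+C\left(2f+e^{-s/2}\right)-Acf+ACe^{-s/2}=(1+A)Ce^{-s/2}.
\]
At time $s$ we have $Q\le ACe^{-s/2}$. The maximum principle gives $Q\le(1+2A)Ce^{-s/2}$, and hence
\[
(t-s)f\le(1+3A)Ce^{-s/2}\qquad\text{on }X\times[s,s'].
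\]
For large $s$ the right side is less than $1$, which by continuity forces $s'=s+1$. Thus $f(\cdot,s+1)\le(1+3A)Ce^{-s/2}$ for all large $s$. The remaining bounded time interval is covered by enlarging the constant.
\end{proof}

We need one tensor computation, which will be used both here and in Section 3. Let $D=g^{k\bar l}\tn_{\bar l}\tn_k$. This operator acts on tensors and equals $\Delta$ on functions. Our curvature convention is $R_{k\bar lp}{}^i=-\partial_{\bar l}\Gamma^i_{kp}$, and a tilde marks the quantities belonging to $\tg$.

\begin{lemma}\label{inverse}
Along the flow, the inverse metric satisfies
\begin{equation}\label{evoinv}
(\partial_t-D)\,g^{i\bar j}=g^{i\bar j}+g^{k\bar l}g^{p\bar j}\tR_{k\bar lp}{}^i-\tn_pg^{i\bar l}\,\tn_{\bar l}g^{p\bar j}.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $\Psi^i_{kp}=\Gamma^i_{kp}-\tilde\Gamma^i_{kp}$ is symmetric in $k$ and $p$, and
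\begin{equation}\label{psi}
\tn_kg^{i\bar j}=-\Psi^i_{kp}\,g^{p\bar j},\qquad \tn_{\bar l}\Psi^i_{kp}=\tR_{k\bar lp}{}^i-R_{k\bar lp}{}^i .
\end{equation}
Writing $R^{i\bar j}=g^{i\bar q}g^{p\bar j}R_{p\bar q}$, we obtain
\begin{align*}
Dg^{i\bar j}&=g^{k\bar l}g^{p\bar j}\left(R_{k\bar lp}{}^i-\tR_{k\bar lp}{}^i\right)-g^{k\bar l}\Psi^i_{kp}\,\tn_{\bar l}g^{p\bar j}\\
&=R^{i\bar j}-g^{k\bar l}g^{p\bar j}\tR_{k\bar lp}{}^i+\tn_pg^{i\bar l}\,\tn_{\bar l}g^{p\bar j}.
\end{align*}
Now subtract this from the flow equation $\partial_tg^{i\bar j}=R^{i\bar j}+g^{i\bar j}$.
\end{proof}

We measure the difference between the two solutions by
\[
h^{i\bar j}=g^{i\bar j}-\tg^{i\bar j},\qquad F=\tr_\omega\tom-N+\log\frac{\omega^N}{\tom^N}=\sum_{i=1}^N\left(\mu_i-1-\log\mu_i\right),
\]
where $\mu_i>0$ are the eigenvalues of $g^{-1}$ relative to $\tg^{-1}$. The inequality $\log\mu\le2(\sqrt\mu-1)$ gives $F\ge\sum_i(\sqrt{\mu_i}-1)^2\ge0$. Consequently $|\mu_i-1|\le\sqrt F\,(2+\sqrt F)$, and
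\begin{equation}\label{alg}
|h|^2\le C(F+F^2),\qquad \tr_\omega\tom\le C(1+F).
\end{equation}

\begin{lemma}\label{metric}
On $X\times[0,\infty)$ we have
\begin{enumerate}[(a)]
\item $F+|h|^2\le Ce^{-t/2}$ and $C^{-1}\tom\le\omega\le C\tom$;
\item $\heat F\le-c|\tn h|^2+Ce^{-t/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract \eqref{evoinv} with $\tg_{i\bar j}$, and use $\partial_t\tg_{i\bar j}=-\tR_{i\bar j}-\tg_{i\bar j}$ and \eqref{psi}. The result is
\[
\heat\tr_\omega\tom=g^{k\bar l}g^{p\bar j}\tR_{k\bar lp\bar j}-g^{k\bar l}\tR_{k\bar l}-P=g^{k\bar l}h^{p\bar j}\tR_{k\bar lp\bar j}-P,
\]
where $P=\tg_{i\bar j}\,g^{k\bar l}g^{p\bar q}\,\Psi^i_{kp}\overline{\Psi^j_{lq}}\ge0$. The function $\log(\omega^N/\tom^N)$ has time derivative $\tr_{\tom}\Ric(\tom)-\tr_\omega\Ric(\omega)$ and Laplacian $\tr_\omega\Ric(\tom)-\tr_\omega\Ric(\omega)$, so
\[
\heat\log\frac{\omega^N}{\tom^N}=-h^{p\bar j}\tR_{p\bar j}=-\tg^{k\bar l}h^{p\bar j}\tR_{k\bar lp\bar j}.
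\]
When we add these two equations, the terms linear in $h$ cancel. With \eqref{curv} we get
\begin{equation}\label{evoF}
\heat F=h^{k\bar l}h^{p\bar j}\tR_{k\bar lp\bar j}-P\le C|h|^2-P .
\end{equation}
In particular, $\heat F\le C(F^2+F)$ by \eqref{alg}.

On the other hand, \eqref{ma} and the trace of \eqref{decomp} give
\[
\heat\varphi=F-\varphi+e^{-t}\tr_\omega\beta .
\]
By \eqref{beta} and \eqref{alg}, the last term has absolute value at most $Ce^{-t/2}(1+F)$. Using Lemma \ref{potential}, we find that for large $t$,
\[
\heat(-\varphi)\le-\tfrac12F+Ce^{-t/2}.
\]
Lemma \ref{transfer} with $f=F$ and $v=-\varphi$ now yields $F\le Ce^{-t/2}$. Then $|h|^2\le Ce^{-t/2}$ by \eqref{alg}. In particular the $\mu_i$ tend to $1$ uniformly, which proves (a).

Since $g$ and $\tg$ are uniformly equivalent and $\tn h=\tn g^{-1}$, equation \eqref{psi} shows that $P\ge c|\tn h|^2$. Thus (b) follows from \eqref{evoF} and (a).
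\end{proof}

\section{Higher order estimates}

We now apply Lemma \ref{transfer} to the functions $S_k=|\tn^kh|^2$, regarding $h$ as a real tensor. Constants in this section may depend on $k$.

\begin{lemma}\label{higher}
For every $k\ge0$ we have $S_k\le C_ke^{-t/2}$ on $X\times[0,\infty)$.
\end{lemma}

\begin{proof}
We first show that for every $k\ge1$,
\begin{equation}\label{evoS}
\heat S_k\le-cS_{k+1}+C\sum_{j=0}^k\left(S_j+S_j^2\right).
\end{equation}
Let $U*V$ denote a linear combination, with constant coefficients, of contractions of $U\otimes V$ formed with the parallel tensors $\tg$, $\tg^{-1}$ and the complex structure. Equation \eqref{evoinv} also holds for the solution $\tg$, in which case the terms containing $\tn$ vanish. Subtracting the two equations gives
\begin{equation}\label{evoh}
(\partial_t-D)h=h+\Rm(\tg)*h+\Rm(\tg)*h*h+\tn h*\tn h .
\end{equation}
We apply $\tn^k$, which commutes with $\partial_t$. Since $\tn g^{-1}=\tn h$, the Leibniz rule and the Ricci identity give
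\[
\tn^kDh-D\tn^kh=\sum_{j=1}^k\tn^jh*\tn^{k+2-j}h+\sum_{j=0}^kg^{-1}*\tn^{k-j}\Rm(\tg)*\tn^jh .
\]
Here, and in $\tn^k$ of the right side of \eqref{evoh}, a derivative of $h$ of order greater than $k$ occurs only in terms $\tn h*\tn^{k+1}h$. Every other term is linear or quadratic in $h,\dots,\tn^kh$, with coefficients bounded by \eqref{curv} and Lemma \ref{metric}(a). Put $b=(S_0+\dots+S_k)^{1/2}$. As $k\ge1$ we have $|\tn h|\le b$, and therefore
\begin{equation}\label{commuted}
\big|(\partial_t-D)\tn^kh\big|\le C\left(b\,S_{k+1}^{1/2}+b+b^2\right).
\end{equation}

For a real tensor $U$, with $\langle\cdot,\cdot\rangle$ the complex bilinear extension of the inner product of $\tg$,
\[
\Delta|U|^2=2\operatorname{Re}\langle DU,U\rangle+2g^{p\bar q}\langle\tn_pU,\tn_{\bar q}U\rangle .
\]
The last term is at least $2c|\tn U|^2$ by Lemma \ref{metric}(a). Also $\partial_t|U|^2\le2\langle\partial_tU,U\rangle+C|U|^2$, because $-\tg\le\partial_t\tg\le0$. Taking $U=\tn^kh$, so that $|U|\le b$, we obtain from \eqref{commuted} and Young's inequality
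\[
\heat S_k\le-2cS_{k+1}+Cb\left(b\,S_{k+1}^{1/2}+b+b^2\right)\le-cS_{k+1}+C(b^2+b^4).
\]
This proves \eqref{evoS}.

The lemma follows by induction. The case $k=0$ is Lemma \ref{metric}(a). Let $k\ge1$ and assume that $S_j\le Ce^{-t/2}$ for $j<k$. Then \eqref{evoS} gives
\[
\heat S_k\le C\left(S_k^2+S_k+e^{-t/2}\right).
\]
Set $v=F$ if $k=1$, and $v=S_{k-1}$ if $k\ge2$. By Lemma \ref{metric} in the first case, and by \eqref{evoS} for $k-1$ and the induction hypothesis in the second,
\[
|v|\le Ce^{-t/2},\qquad\heat v\le-cS_k+Ce^{-t/2}.
\]
Lemma \ref{transfer} with $f=S_k$ completes the induction.
\end{proof}

\section{Convergence}

It remains to express Lemma \ref{higher} in terms of fixed metrics.

\begin{proof}[Proof of Theorem \ref{main}]
We have $g-\tg=g*h$ and $\tn g=g*g*\tn h$. Hence $\tn^k(g-\tg)$ is a sum of contractions of copies of $g$ with at least one factor $\tn^jh$, $0\le j\le k$. Since $|g|\le C$, Lemma \ref{higher} gives
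\begin{equation}\label{final}
\big|\tn^k(g-\tg)\big|_{\tg(t)}\le C_ke^{-t/4},\qquad k\ge0 .
\end{equation}

The tensor in \eqref{final} has only lower indices and $\tg(t)\le\tg(0)$, so the same bound holds in the norm of the fixed metric $\tg(0)$. Thus $\omega-\tom\to0$ in $C^\infty(X)$. As $\tom-\omega_M=e^{-t}\omega_E$, and all fixed metrics on $X$ define the same $C^\infty$ topology, this proves (a).

Each fiber $E(z)$ is totally geodesic for $\tg$, with induced metric $e^{-t}g_E$ and induced connection $\nabla_{g_E}$. Restriction to $E(z)$ does not increase the norm of a tensor with lower indices. There are $k+2$ such indices in \eqref{final}, so
\[
\big|\nabla_{g_E}^k\big(e^tg|_{E(z)}-g_E\big)\big|_{g_E}\le e^t\,e^{-(k+2)t/2}\,\big|\tn^k(g-\tg)\big|_{\tg(t)}\le C_ke^{-kt/2-t/4}
\]
for all $k\ge0$. Since $\omega_E=\omega_{flat}|_{E(z)}$, this proves (b), uniformly in $z$.
\end{proof}

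Finally, suppose that $E$ is any compact flat K\"ahler manifold. By Bieberbach's theorem, $E=E'/G$ for a complex torus $E'$ and a finite group $G$ acting freely by affine biholomorphisms. Lift the flow to $M\times E'$. The group $G$ normalizes the translations and preserves their Haar measure, so $\omega_{flat}$ and $\tom$ are $G$-invariant and descend to $M\times E$. The pointwise estimate \eqref{final} descends with them. So does the equality $[\omega_{flat}]=[\omega_0]$, after averaging $\rho$ over $G$. Hence Theorem \ref{main} holds for $M\times E$ as well.

\end{document}
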